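\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\St}{\widetilde S}
\newcommand{\Ot}{\widetilde{\mathcal O}}
\newcommand{\OO}{\mathcal O}
\newcommand{\HS}{\mathrm{HS}}

\title[Eisenstein functions and resonant states near the unitarity axis]%
{Microlocal limits of Eisenstein functions and\\ resonant states near the unitarity axis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Eisenstein functions $E_j(\lambda)$ of a surface with cusps
as $\Real\lambda\to\infty$. We prove that Dyatlov's asymptotic formula,
obtained for $\Imag\lambda\to\nu>0$, remains valid on every such surface
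as long as $\Imag\lambda\cdot\log\Real\lambda\to\infty$. In negative
curvature this gives convergence to the Liouville measure in a range
which cannot be enlarged. We then treat resonances arbitrarily close to
the real line. For almost every small conformal perturbation of a
negatively curved metric, we prove the conjecture of Dyatlov and Zworski
that a density one subsequence of resonant states equidistributes, with
a power saving for the number of exceptions.
\end{abstract}

\maketitle

\section{Introduction}

On a surface with cusps, high energy waves are described by the
Eisenstein functions $E_j(\lambda)$ and by the resonant states, which
are linear combinations of them. For real $\lambda$, quantum ergodicity
of Eisenstein functions is due to Zelditch~\cite{ze} in constant
curvature and to Bonthonneau--Zelditch~\cite{b-z} for all ergodic
geodesic flows. On the modular surface no averaging in $\lambda$ is
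needed, by the work of Luo--Sarnak~\cite{l-s} and Jakobson~\cite{jak};
Petridis--Raulf--Risager~\cite{p-r-r} treated complex $\lambda$ on that
surface.

For an arbitrary surface with cusps, Dyatlov~\cite{dy} found the
microlocal limit of $E_j(\lambda)$ when $\Real\lambda\to\infty$ and
$\Imag\lambda\to\nu>0$. The closest approach to the real line known to us
is that of Bonthonneau~\cite{bo1}. In negative curvature, and in any
dimension, he proved convergence to the Liouville measure, after
rescaling, when $\Imag\lambda\to0$ and
\begin{equation}\label{e:bon}
\Imag\lambda>C\,\frac{\log\log\Real\lambda}{\log\Real\lambda}.
\end{equation}
Most resonances are expected to lie far closer to the real line. For
these, \cite[Conjecture~1]{dy}, suggested by Zworski, predicts that if
the geodesic flow is ergodic, then a density one subsequence of resonant
states in any strip converges microlocally to the Liouville measure.

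The present paper replaces~\eqref{e:bon} by the optimal condition and
proves the conjecture for almost every negatively curved metric. The
main difficulty in the second problem is that resonant states are not
orthogonal. We show that \textsl{their inner products are governed by the
hyperbolic distance between the resonances}, and that resonances almost
surely do not cluster for this distance.

We now state the results precisely. Let $(M,g)$ be a connected surface
which is the union of a compact core $M_0$ and of cusps
$\mathcal C_1,\dots,\mathcal C_m$, with
$$
g=dr^2+e^{-2r}d\theta^2\quad\text{on }\mathcal C_j=(R,\infty)\times\mathbb S^1,
\qquad \mathbb S^1=\mathbb R/2\pi\mathbb Z.
$$
Increasing $R$, we assume that this formula also holds near
$\partial M_0$, and we extend $r$ smoothly with $r\leq R$ on $M_0$.
Let $\Delta\geq0$ be the Laplacian, $\varphi^t$ the geodesic flow on
$S^*M$, and $\mu_0$ the Liouville probability measure. For
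$\Real\lambda,\Imag\lambda>0$ we always write
$$
\nu=\Imag\lambda,\qquad z=1/4+\lambda^2,
$$
and we fix an arbitrary upper bound $\nu_0$ for $\nu$. The function
$E_j(\lambda)$ is the unique solution of $(\Delta-z)u=0$ such that
$u-1_{\mathcal C_j}e^{(1/2-i\lambda)r}\in L^2(M)$. Its zeroth Fourier
mode in $\mathcal C_k$ is
$\delta_{jk}e^{(1/2-i\lambda)r}+S_{jk}(\lambda)e^{(1/2+i\lambda)r}$. The
scattering matrix $S(\lambda)$ is symmetric and holomorphic in
$\lambda$; see~\cite{mu}. The measure found in~\cite{dy} can be written as
\begin{equation}\label{e:mu}
\int a\,d\mu_{j\nu}=\int_{\mathbb R}\int_{\mathbb S^1}
e^{2\nu(R-s)}a\big(\varphi^s(R,\theta,-1,0)\big)\,d\theta\,ds,
\end{equation}
in the coordinates $(r,\theta,p_r,p_\theta)$ of the $j$th cusp. For
small $\nu$ its natural size is $1/\nu$.

\begin{theo}\label{t:main}
Let $M$ be any surface with cusps. There is $c=c(M,\nu_0)>0$ such that
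for each compactly supported $A\in\Psi^0(M)$ with principal symbol $a$,
$$
\Big|\langle A(h)E_j(\lambda),E_k(\lambda)\rangle-\delta_{jk}\int a\,d\mu_{j\nu}\Big|
\leq C_A\frac{h^{c\nu}}{\nu},\qquad \lambda=h^{-1}+i\nu,
$$
uniformly for $0<\nu\leq\nu_0$ and small $h$.
\end{theo}

For fixed $\nu$ this is \cite[Theorem~1]{dy} with a polynomial
remainder. The remainder is $o(1/\nu)$ whenever $\nu\log(1/h)\to\infty$,
and this range is sharp:

\begin{theo}\label{t:sharp}
Assume that $M$ has negative curvature and $\lambda=h^{-1}+i\nu$, where
$h\to0$, $\nu\to0$, and $\nu\log(1/h)\to\infty$. Then for all $A,j,k$ as above,
\begin{equation}\label{e:que}
\frac\nu\pi\langle A(h)E_j(\lambda),E_k(\lambda)\rangle\to\delta_{jk}\int a\,d\mu_0,
\end{equation}
and $S(\lambda)\to0$. On $\Gamma(2)\backslash\mathbb H$, both conclusions
fail along every sequence for which $h\to0$ and $\nu\log(1/h)$ is bounded.
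\end{theo}

The second statement concerns the normalization in~\eqref{e:que}. It does
not exclude equidistribution with another normalization, which does occur
on the modular surface~\cite{l-s,p-r-r}.

We turn to resonant states. If $\det S(\lambda)=0$, then $-\lambda$ is a
resonance; for brevity we call $\lambda$ itself a resonance. Its
multiplicity is the order of the zero, and its \textsl{states} are the
functions $\sum_j\alpha_jE_j(\lambda)$ with
$0\neq\alpha\in\ker S(\lambda)$. We also fix an orthonormal basis of
$L^2$ eigenfunctions with eigenvalues $1/4+\lambda^2$, $\lambda>0$, and
count each of them as a real resonance with one state. The Weyl
law~\cite{mu,pa}, together with the fact that only $o(T^2)$ resonances
with $|\lambda|\leq T$ lie outside a given strip~\cite[Section~1]{dy}, gives
\begin{equation}\label{e:weyl}
\#\{\text{resonances with }0<\Real\lambda\leq T,\ \Imag\lambda\leq\nu_0\}
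\sim\frac{\Area(M)}{4\pi}T^2.
\end{equation}
Resonances with negative real part are obtained by complex conjugation.

Let $\Lambda u$ denote $u$ with its zeroth Fourier modes removed in
$\{r>R\}$. We normalize a state $u$ by dividing it by
$\|\Lambda u\|_{L^2}$. Fix $\psi\in C_0^\infty((1/4,9);[0,1])$ equal to 1 on
$[1/2,5]$. For real $a\in C_0^\infty(S^*M)$ put
$\tilde a(y,\xi)=\psi(|\xi|^2)a(y,\xi/|\xi|)$ and
$$
\mu_u(a)=\frac{\langle\Op_h(\tilde a)u,u\rangle}{\|\Lambda u\|^2}
\quad\text{with } h=\frac1{\Real\lambda},\qquad \bar a=\int a\,d\mu_0.
$$
A resonance is \textsl{$(a,\varepsilon)$-exceptional} if one of its
states has $|\mu_u(a)-\bar a|>\varepsilon$. We measure the rate of
ergodicity by
$$
\mathcal D_{a,\varepsilon}(t)=\sup_{s\geq t}\mu_0\{|\langle a\rangle_s-\bar a|\geq\varepsilon\},
\qquad \langle a\rangle_s=\frac1s\int_0^sa\circ\varphi^{s'}\,ds'.
$$

The random metrics are defined as follows. Fix
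$\chi\in C_0^\infty((-1,1);[0,1])$ equal to 1 near 0 and a large integer
$\ell_0$. For $\ell\geq\ell_0$, let $Y_\ell$ be a maximal
$2^{-\ell}$-separated subset of
$\{y\in M_0:\operatorname{dist}(y,\partial M_0)\geq2^{-\ell}\}$. Put
\begin{equation}\label{e:random}
\begin{gathered}
g_\omega=(1+V_\omega)g,\qquad
V_\omega=\sum_{\ell\geq\ell_0}\sum_{y\in Y_\ell}\omega_{\ell,y}W_{\ell,y},\\
W_{\ell,y}=\eta\,2^{-\ell^2}\chi\big(2^\ell\operatorname{dist}(y,\cdot)\big),
\end{gathered}
\end{equation}
where the $\omega_{\ell,y}$ are independent and uniform on $[-1,1]$. The
function $V_\omega$ is supported in $M_0$ and is $\OO(\eta)$ in every
$C^k$, uniformly in $\omega$. We fix $\eta>0$ so small that
$|V_\omega|\leq1/2$ and, if $g$ has negative curvature, so does every
$g_\omega$.

\begin{theo}\label{t:conj}
Assume that $g$ has negative curvature. For almost every $\omega$, the
following holds on $(M,g_\omega)$ for all $\nu_0$.

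1. For all $a$ and $\varepsilon>0$ there is $\delta>0$ such that only
$\OO(T^{2-\delta})$ of the resonances in~\eqref{e:weyl} are
$(a,\varepsilon)$-exceptional.

2. Along a density one subsequence of the resonances in
$\{\Imag\lambda\leq\nu_0\}$, every choice of normalized states converges
microlocally to $\mu_0$.

With no assumption on the curvature, part~2 holds for almost every
$\omega$ such that the flow of $g_\omega$ satisfies
$\mathcal D_{a,\varepsilon}(t)=o(t^{-4})$ for all $a,\varepsilon$.
\end{theo}

This is a consequence of the next two theorems, one valid for every
metric and one with no dynamical hypothesis. Let $d$ be the hyperbolic
distance on the half-plane $\{\Imag\lambda>0\}$. Discs and separated sets
in this half-plane always refer to $d$. Put
$$
Q_T=\{\lambda: T\leq\Real\lambda\leq2T,\ 0<\Imag\lambda\leq\nu_0\}.
$$

\begin{theo}\label{t:cover}
Let $M$ be any surface with cusps. For all $a,\varepsilon$ there are
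$c,C>0$ such that, for large $T$, the $(a,\varepsilon)$-exceptional
resonances in $Q_T$ can be covered by
\begin{equation}\label{e:cover}
CT^2(\log T)^2\big(\mathcal D_{a,c\varepsilon}(c\log T)+T^{-c}\big)
\end{equation}
unit discs. The same expression bounds the number of exceptional real
resonances in $[T,2T]$. In negative curvature it is $\OO(T^{2-\delta})$
for some $\delta>0$.
\end{theo}

\begin{theo}\label{t:cluster}
Let $(M,g)$ be any surface with cusps. Almost surely, for all large $T$,
each unit disc meeting $Q_T$ contains $\OO(\log^2T)$ resonances of
$g_\omega$, counted with multiplicity.
\end{theo}

We do not prove the conjecture for every ergodic metric. For an
individual negatively curved surface, in particular a hyperbolic one,
Theorem~\ref{t:cover} reduces it to showing that each unit disc meeting
$Q_T$ contains at most $T^{o(1)}$ resonances, and we cannot verify this.
We also need a rate of ergodicity to absorb the logarithms.

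Theorem~\ref{t:main} uses the splitting into incoming and outgoing waves
from~\cite{dy} and, as in~\cite{bo1}, propagation for a logarithmic time.
We bound the outgoing wave by $\nu^{-1/2}$, using the Maass--Selberg
relation, where the resolvent bound would give $\nu^{-1}$. The same
relation yields a Bessel inequality for resonant states, which is an
elementary relative of Carleson's embedding theorem~\cite{ca}. It
replaces orthogonality in the usual proof of quantum ergodicity. Large
deviation bounds were used in a similar way by Anantharaman~\cite{an} for
damped waves. For Theorem~\ref{t:cluster} we bound $|\det S|$ from below
and apply Jensen's formula. This follows a strategy used by Sj\"ostrand
for randomly perturbed operators, see for instance~\cite{sj}, and the
variational formula it needs is in the spirit of~\cite{cdv,p-s}. The
additional problem here is to treat all the scales $\Imag\lambda\to0$ at
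once.

Section~\ref{s:semi} collects the semiclassical estimates. In
Section~\ref{s:proofs} we prove Theorem~\ref{t:main} and the
bound~\eqref{e:cover}, and in Section~\ref{s:random} we prove
Theorem~\ref{t:cluster}. Section~\ref{s:negative} treats negative
curvature and completes the proofs of Theorems~\ref{t:sharp}--\ref{t:cover}.

\section{Semiclassical preliminaries}\label{s:semi}

We refer to~\cite{zw} for the semiclassical calculus. Since we propagate
symbols for a time comparable to $\log(1/h)$, we must keep track of
constants. A global calculus for cusps is constructed in~\cite{bo1}, but
crude exponential bounds suffice here.

Cover $M$ by finitely many charts: two of the form
$(R,\infty)\times(\text{arc})$ in each cusp, and the others relatively
compact. Define $\Op_h$ by gluing the standard quantizations on
half-densities, with a partition of unity independent of $r$ for large
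$r$. We insert a fixed cutoff near the diagonal so that kernels are
supported in $\{|r-r'|\leq1\}$. Functions on $M$ are quantized to
multiplication operators. Let $p=|\xi|^2$, so that $\exp(tH_p)$ is the
geodesic flow at speed $2|\xi|$.

Let $t\geq0$ be a second parameter and put $\rho_t=C_0+6t$, with $C_0$ a
large constant. We write $\Ot(f)$ for a quantity bounded by $Ce^{Ct}f$,
and
$$
\|u\|_t=\|u\|_{L^2(\{r\leq\rho_t+3\})}.
$$
Call a family of symbols \textsl{tame} if it is supported in
$\{r\leq\rho_t+1\}$ and each of its $S^0$ seminorms in our charts is
$\Ot(1)$.

If $a\in C_0^\infty(T^*M)$ is supported in $\{|\xi|\leq3\}$ and $C_0$ is
large, then
$$
a_s=a\circ\exp(sH_p),\qquad 0\leq s\leq t,
$$
is tame and supported in $\{r<\rho_t\}$. Indeed, the curvature and all its
covariant derivatives are bounded. By Gronwall's inequality, the $C^k$
norms of $a_s$ for the Sasaki metric are $\OO(e^{C_kt})$. Passing to
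coordinates costs a factor $e^{C_kr}$. The rates $C_k$ depend only on $M$
and $k$.

\begin{prop}\label{l:calc}
Let $b$ be tame. If $b$ is supported in $\{|\xi|\leq3\}$, then
\begin{gather}
\|\Op_h(b)\|\leq C\sup|b|+\Ot(h^{1/2}),\qquad
\|\Op_h(b)\|_{\HS}^2\leq Ch^{-2}\int_{T^*M}|b|^2,\label{e:norms}\\
[h^2\Delta,\Op_h(b)]=-ih\Op_h(H_pb)+\Ot(h^2)_{L^2\to L^2}.\label{e:comm}
\end{gather}
If moreover $f=f_0(r)e^{-ir/h}$ is supported in one cusp and all
derivatives of $f_0$ are $\Ot(1)$ on $\{r\leq\rho_t+3\}$, then
\begin{equation}\label{e:wkb}
\Op_h(b)f=b(r,\theta,-1,0)f+\Ot(h)_{L^2}.
\end{equation}
Finally, if $(\Delta-z)u=0$, $h^2z$ is bounded, and a tame symbol $b$
vanishes where $|p-h^2z|\leq1/10$, then
\begin{equation}\label{e:ell}
\|\Op_h(b)u\|=\Ot(h)\|u\|_t.
\end{equation}
\end{prop}
\begin{proof}
These are the usual $L^2$ bound, Plancherel's formula, the composition
formula, stationary phase, and the elliptic parametrix with symbol
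$b/(p-h^2z)$. Each remainder is controlled by finitely many seminorms of
$b$, of $f_0$, and of the coefficients of $\Delta$ on
$\{r\leq\rho_t+3\}$. All of these are $\Ot(1)$, and $\Delta$ is elliptic
in our charts with a uniform lower bound.
\end{proof}

The following identity takes the place of Egorov's theorem. It involves
only compactly supported operators, so it applies to functions outside
$L^2$.

\begin{prop}\label{l:flux}
Let $u,v$ solve $(\Delta-z)u=(\Delta-z)v=0$, let $a_s$ be as above, and
put $I(s)=\langle\Op_h(a_s)u,v\rangle$. Then for $0\leq s\leq t$,
$$
I'(s)=4h(\Real\lambda)\nu I(s)+\Ot(h)\|u\|_t\|v\|_t.
$$
\end{prop}
\begin{proof}
For compactly supported $B$ we have
$\langle[\Delta,B]u,v\rangle=(\bar z-z)\langle Bu,v\rangle$, and
$\bar z-z=-4i\nu\Real\lambda$. Take $B=\Op_h(a_s)$ and
use~\eqref{e:comm} together with $\partial_sa_s=H_pa_s$.
\end{proof}

\section{Proofs for a fixed metric}\label{s:proofs}

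Throughout, $\Real\lambda$ and $T$ are large. Put
$\St(\lambda)=e^{2i\lambda R}S(\lambda)$ and, for $\alpha\in\mathbb C^m$,
$$
u_{\lambda,\alpha}=e^{i\lambda R}\sum_j\alpha_jE_j(\lambda).
$$
The zeroth mode of this function in $\mathcal C_k$ is
\begin{equation}\label{e:zero}
e^{r/2}\big(\alpha_ke^{-i\lambda(r-R)}+\beta_ke^{i\lambda(r-R)}\big),
\qquad\beta=\St(\lambda)\alpha.
\end{equation}
The other modes decay superexponentially. Call $(\lambda,\alpha)$ an
\textsl{open pair} if $|\alpha|=1$ and $|\St(\lambda)\alpha|\leq1/2$, and
call $\lambda$ \textsl{open} if it belongs to an open pair. Every nonreal
resonance is open. For an open pair put
$$
f_{\lambda,\alpha}=\Lambda u_{\lambda,\alpha}/\|\Lambda u_{\lambda,\alpha}\|.
$$
Gradients of truncated functions are taken separately on $\{r<R\}$ and
$\{r>R\}$.

\begin{prop}\label{l:ms}
We have $\|\St(\lambda)\|\leq2$ and, for $|\alpha|=1$,
\begin{equation}\label{e:mass}
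\frac\nu\pi\|\Lambda u_{\lambda,\alpha}\|^2=1-|\St(\lambda)\alpha|^2
+\OO\Big(\frac{\nu}{\Real\lambda}\Big).
\end{equation}
For open pairs, $\|\Lambda u_{\lambda,\alpha}\|^2\geq2/\nu$,
$\|\nabla f_{\lambda,\alpha}\|\leq C|\lambda|$, and
\begin{equation}\label{e:gram}
|\langle f_{\lambda,\alpha},f_{\lambda',\alpha'}\rangle|
\leq C\frac{\sqrt{\nu\nu'}}{|\lambda-\overline{\lambda'}|}
\leq Ce^{-d(\lambda,\lambda')/2}.
\end{equation}
\end{prop}
\begin{proof}
Apply Green's formula on both sides of $\{r=R\}$. The boundary terms of
the nonzero modes cancel, and~\eqref{e:zero} gives the Maass--Selberg
relation
$$
\frac{\langle\Lambda u_{\lambda,\alpha},\Lambda u_{\lambda',\alpha'}\rangle}{2\pi i}
=\frac{\langle\alpha,\alpha'\rangle-\langle\beta,\beta'\rangle}{\lambda-\overline{\lambda'}}
+\frac{\langle\alpha,\beta'\rangle-\langle\beta,\alpha'\rangle}{\lambda+\overline{\lambda'}}.
$$
On the diagonal it reads
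$$
\|\Lambda u_{\lambda,\alpha}\|^2=\frac\pi\nu(|\alpha|^2-|\beta|^2)
-\frac{2\pi}{\Real\lambda}\Imag\langle\alpha,\beta\rangle.
$$
Positivity gives $|\beta|\leq2|\alpha|$, then~\eqref{e:mass}, and then the
lower bound for open pairs. The first inequality in~\eqref{e:gram}
follows since $|\lambda+\overline{\lambda'}|\geq|\lambda-\overline{\lambda'}|$,
and the second since
$|\lambda-\overline{\lambda'}|=2\sqrt{\nu\nu'}\cosh(d(\lambda,\lambda')/2)$.
Finally, integration by parts gives
$\|\nabla\Lambda u_{\lambda,\alpha}\|^2=z\|\Lambda u_{\lambda,\alpha}\|^2+\OO(|\lambda|)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\widetilde\chi\in C^\infty(\mathbb R;[0,1])$ supported in $(0,\infty)$
and equal to 1 on $[1,\infty)$. As in~\cite{dy}, write $E_j=E_j'+E_j''$ with
$$
E_j'=1_{\mathcal C_j}\widetilde\chi(r-R)e^{(1/2-i\lambda)r}.
$$
The function $E_j''$ is the sum of $\Lambda E_j$, the outgoing zeroth
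modes, and a bounded function supported in $\{R\leq r\leq R+1\}$. By
Proposition~\ref{l:ms} and direct integration,
\begin{equation}\label{e:sizes}
\|E_j''\|\leq C\nu^{-1/2},\qquad
\|E_j'\|_{L^2(\{r\leq\rho\})}\leq C\nu^{-1/2}e^{\nu\rho}.
\end{equation}
In particular $\|E_j\|_t=\Ot(\nu^{-1/2})$. By~\eqref{e:ell} we may assume,
at the cost of $\OO(h/\nu)$, that $A=\Op_h(a)$ with $a$ supported in
$\{|\xi|\leq3/2\}$.

Take $t=c_0\log(1/h)$, with $c_0>0$ so small that each of the finitely
many factors $e^{Ct}$ below is at most $h^{-1/2}$. Integrating the
identity of Proposition~\ref{l:flux}, we get
\begin{equation}\label{e:step}
\langle AE_j,E_k\rangle=e^{-4\nu t}\langle\Op_h(a_t)E_j,E_k\rangle+\OO(h^{1/2}/\nu).
\end{equation}
The operator $\Op_h(a_t)$ is bounded uniformly by~\eqref{e:norms}, and
its kernel is supported in $\{r,r'\leq C+3t\}$. By~\eqref{e:sizes},
replacing $E_j,E_k$ by $E_j',E_k'$ on the right side of~\eqref{e:step}
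produces an error
$$
\OO(e^{-4\nu t}e^{3\nu t}/\nu)=\OO(e^{-\nu t}/\nu).
$$
By~\eqref{e:wkb}, what remains is, up to $\OO(h^{1/2}/\nu)$,
$$
\delta_{jk}e^{-4\nu t}\int_R^\infty\!\!\int_{\mathbb S^1}
\widetilde\chi(r-R)^2e^{2\nu r}a\big(\varphi^{2t}(r,\theta,-1,0)\big)\,d\theta\,dr.
$$
With $s=2t+R-r$, this is $\delta_{jk}$ times the integral~\eqref{e:mu} with
the extra factor $\widetilde\chi(2t-s)^2$. Removing that factor costs
$\OO(e^{-4\nu t}/\nu)$. The total error is
$\OO((h^{c_0\nu}+h^{1/2})/\nu)$, and we take $c=\min(c_0,1/(2\nu_0))$.
\end{proof}

To study many states at once we need a count of dimensions.

\begin{prop}\label{l:dim}
Let $L\geq1$ and $\rho\geq R$. There are orthogonal projectors $\Pi_L$ on
$L^2(M_0)$ and $\Pi_{\rho,L}$ on $L^2(\{r>\rho\})$, of ranks at most
$CL^2$ and $CL^2e^{-\rho}$, each satisfying
$\|(1-\Pi)f\|\leq L^{-1}\|\nabla f\|$. In the second case $f$ is assumed
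to have vanishing zeroth modes.
\end{prop}
\begin{proof}
On $M_0$ take the spectral projector of the Neumann Laplacian on
$[0,L^2]$. In the cusps do the same on each annulus
$\{\rho+n<r<\rho+n+1\}$, $n\geq0$, and each Fourier mode $k\neq0$. The
quadratic form is $\int(|f'|^2+k^2e^{2r}|f|^2)e^{-r}\,dr$. It has no
eigenvalue in $[0,L^2]$ if $|k|e^{\rho+n}>L$, and $\OO(L)$ of them
otherwise. Now sum over $k$ and $n$.
\end{proof}

The next statement is our substitute for orthogonality.

\begin{prop}\label{l:bessel}
Let $Z\subset Q_T$ be a $1$-separated set of open points. For each
$\lambda\in Z$ choose an open pair $(\lambda,\alpha)$ and put
$f_\lambda=f_{\lambda,\alpha}$. Then $|Z|\leq CT^6$, and for every
Hilbert--Schmidt operator $B$,
\begin{equation}\label{e:bessel}
\sum_{\lambda\in Z}\|Bf_\lambda\|^2\leq C(\log T)^2\|B\|_{\HS}^2.
\end{equation}
\end{prop}
\begin{proof}
For any finite family of vectors $f_n$ with Gram matrix $G$,
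\begin{equation}\label{e:abstract}
\sum_n\|Bf_n\|^2\leq\|G\|\,\|B\|_{\HS}^2.
\end{equation}
Indeed, if $J$ maps the $n$th basis vector to $f_n$, then the left side is
$\|BJ\|_{\HS}^2$ and $G=J^*J$.

By Propositions~\ref{l:ms} and~\ref{l:dim}, there is an orthogonal
projector $\Pi$ of rank at most $N=\lceil CT^2\rceil$ such that
$\|\Pi f_\lambda\|^2\geq1/2$ for all $\lambda\in Z$. Let
$d_0=2\log N+C$ with $C$ large. If $Z$ contained $4N+1$ points at mutual
distances at least $d_0$, their Gram matrix would have norm at most 2
by~\eqref{e:gram}. Then~\eqref{e:abstract} would give $(4N+1)/2\leq2N$,
which is false. So $Z$ is covered by $4N$ discs of radius $d_0$. Each
contains $\OO(e^{d_0})=\OO(N^2)$ points of $Z$, whence $|Z|\leq CT^6$.

It remains to bound the Gram matrix of the $f_\lambda$. Let
$d_1=12\log T$. The entries with $d(\lambda,\lambda')>d_1$ are
$\OO(T^{-6})$, so they form a matrix of bounded norm. To the other entries
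we apply Schur's test with the weights $\sqrt\nu$. By~\eqref{e:gram}, it
suffices to bound
$$
\sum_{\substack{\lambda'\in Z\\ d(\lambda,\lambda')\leq d_1}}
\frac{\nu'}{|\lambda-\overline{\lambda'}|}.
$$
The summand changes by a bounded factor on discs of radius $1/2$, so the
sum is at most a constant times the corresponding integral against
hyperbolic area. After a real affine change of variable sending $\lambda$
to $i$, this integral is at most
$$
\int_{e^{-d_1-1}}^{e^{d_1+1}}\int_{|x|\leq Ce^{d_1}}
\frac{dx\,dy}{y\sqrt{x^2+(1+y)^2}}=\OO(d_1^2).\qedhere
$$
\end{proof}

\begin{proof}[Proof of the bound~\eqref{e:cover}]
The part of $Q_T$ where $\nu>T^{-1/2}$ is covered by $\OO(T^{3/2})$ unit
discs. Let $Z$ be a maximal $1$-separated subset of the exceptional
resonances in the rest of $Q_T$. It suffices to bound $|Z|$.

Put $h=1/T$ and $t=c\log T$, with $c$ small enough that all the $\Ot$
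terms below tend to zero. For $\lambda\in Z$ choose a state
$u=u_{\lambda,\alpha}$, $|\alpha|=1$, with $|\mu_u(a)-\bar a|>\varepsilon$.
Put $f=f_{\lambda,\alpha}$ and $v=u/\|\Lambda u\|$. Since
$\|\Lambda u\|\geq T^{1/4}$, formula~\eqref{e:zero} gives
\begin{equation}\label{e:vf}
\|v-f\|_t=\Ot(h^{1/4}).
\end{equation}

Changing the semiclassical parameter from $1/\Real\lambda$ to $h$
rescales $\xi$. This does not alter $\tilde a$ near the energy level of
$u$, so~\eqref{e:ell} gives
$\mu_u(a)=\langle\Op_h(\tilde a)v,v\rangle+\OO(h)$. Since
$\nu\leq h^{1/2}$, Proposition~\ref{l:flux} then shows that
$$
\mu_u(a)=\Big\langle\Op_h\Big(\frac1t\int_0^t\tilde a_s\,ds\Big)v,v\Big\rangle+\Ot(h^{1/2}).
$$
Let $\chi_t=\widetilde\chi(\rho_t+1-r)$, which equals 1 for $r\leq\rho_t$.
By~\eqref{e:ell},
$$
\langle\Op_h(\chi_t\psi(p))v,v\rangle=\int\chi_t|v|^2\,d\Vol+\Ot(h).
$$
Define the real tame symbol
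$$
b=\frac1t\int_0^t\tilde a_s\,ds-\bar a\,\chi_t\psi(p).
$$
Using~\eqref{e:vf} and $\|f\|=1$, we obtain
\begin{equation}\label{e:defect}
|\mu_u(a)-\bar a|\leq|\langle\Op_h(b)f,f\rangle|
+|\bar a|\,\|f\|_{L^2(\{r>\rho_t\})}^2+\Ot(h^{1/4}).
\end{equation}

The first term of $b$ vanishes for $r\geq\rho_t$. Hence everywhere
$$
|b(y,\xi)|\leq\psi(|\xi|^2)\,\big|\langle a\rangle_{2|\xi|t}(y,\xi/|\xi|)-\bar a\big|,
$$
and $2|\xi|t\geq t$ on the support of $\psi(p)$. Composing $b$ with a
fixed smooth cutoff, write $b=b_1+b_2$ with $b_1,b_2$ tame,
$|b_1|\leq2c\varepsilon$, $|b_2|\leq|b|$, and $b_2$ supported in
$\{|b|\geq c\varepsilon\}$. By~\eqref{e:norms}, for small $c$ and large $T$,
$$
\|\Op_h(b_1)\|\leq\varepsilon/4,\qquad
\|\Op_h(b_2)\|_{\HS}^2\leq CT^2\mathcal D_{a,c\varepsilon}(t).
$$
Next apply Proposition~\ref{l:dim} with $\rho=\rho_t$ and $L$ a large
multiple of $T$. We get a projector $\Pi$ of rank $\OO(T^{2-6c})$,
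independent of $\lambda$, such that
$|\bar a|\,\|f\|_{L^2(\{r>\rho_t\})}^2\leq|\bar a|\,\|\Pi f\|^2+\varepsilon/4$.
Now~\eqref{e:defect} implies
$$
\|\Op_h(b_2)f\|+|\bar a|\,\|\Pi f\|^2\geq\varepsilon/4.
$$
Thus $\|\Op_h(b_2)f\|^2+\|\Pi f\|^2$ is bounded below by a positive
constant. Summing over $Z$ and using~\eqref{e:bessel} gives~\eqref{e:cover}.

An $L^2$ eigenfunction with eigenvalue above $1/4$ has vanishing zeroth
modes. The same argument therefore applies to real resonances, with
$u=v=f$, $\nu=0$, and $G$ the identity matrix in~\eqref{e:abstract}.
\end{proof}

\section{Random metrics}\label{s:random}

We now work with the metrics~\eqref{e:random}. They agree with $g$ on the
cusps and lie between $g/2$ and $3g/2$. Consequently the constants in
Propositions~\ref{l:ms}, \ref{l:dim}, and~\ref{l:bessel} are independent
of $\omega$; for Proposition~\ref{l:dim} this follows from the min-max
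principle. All constants in this section are uniform in $\omega$ and in
$\lambda\in Q_T$. The equation for $u_{\lambda,\alpha}$ becomes
$$
(\Delta_g-z(1+V_\omega))u=0.
$$
Introduce the rescaled derivatives
$$
\partial_{\ell,y}=\frac\nu T\,\frac{\partial}{\partial\omega_{\ell,y}}.
$$

\begin{prop}\label{l:deriv}
We have $\|\partial_{\ell,y}\St\|+\|\partial_{\ell,y}^2\St\|\leq C$, and
\begin{equation}\label{e:variation}
(\alpha')^{\mathsf T}(\partial_{\ell,y}\St)\alpha
=\frac{iz\nu}{4\pi\lambda T}\int_{M_0}W_{\ell,y}\,u_{\lambda,\alpha}\,u_{\lambda,\alpha'}\,d\Vol_g.
\end{equation}
\end{prop}
\begin{proof}
Write $W=W_{\ell,y}$, $u=u_{\lambda,\alpha}$, $u'=u_{\lambda,\alpha'}$, and
let a dot denote $\partial/\partial\omega_{\ell,y}$. By the resolvent
identity, $u$ depends smoothly on $\omega_{\ell,y}$, and $\dot u$ is the
$L^2$ solution of
$$
(\Delta_g-z(1+V_\omega))\dot u=zWu.
$$
The resolvent of $\Delta_{g_\omega}$ at $z$ has norm at most
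$1/\Imag z\leq1/(2T\nu)$. Therefore
\begin{equation}\label{e:udot}
\|\dot u\|\leq C(T/\nu)\|u\|_{L^2(M_0)}.
\end{equation}
The zeroth mode of $\dot u$ in $\mathcal C_k$ is
$\dot\beta_ke^{r/2+i\lambda(r-R)}$. Green's formula for $\dot u$ and $u'$,
without complex conjugation, gives
$$
-4\pi i\lambda\,(\alpha')^{\mathsf T}\dot\beta=z\int Wuu'\,d\Vol_g,
$$
which is~\eqref{e:variation}. By~\eqref{e:mass},
$\|u\|_{L^2(M_0)}\leq C\nu^{-1/2}|\alpha|$. This bounds the first
derivative. For the second, differentiate~\eqref{e:variation} and
use~\eqref{e:udot}.
\end{proof}

The next proposition gives a lower bound which, like the upper bounds,
does not deteriorate as $\nu\to0$.

\begin{prop}\label{l:trans}
There are $C_1\geq1$ and an integer $\ell=\ell(T)\leq C\log T$ with the
following property. For every $\omega$ and every open pair
$(\lambda,\alpha)$ with $\lambda\in Q_T$, there is $y\in Y_\ell$ such that
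$$
|\alpha^{\mathsf T}(\partial_{\ell,y}\St)\alpha|\geq\kappa:=\exp(-C_1\log^2T).
$$
\end{prop}
\begin{proof}
Put $v=\nu^{1/2}u_{\lambda,\alpha}$. By Proposition~\ref{l:ms},
$2\leq\|\Lambda v\|^2\leq C$ and $\|\nabla\Lambda v\|\leq CT$. The norm of
$v$ in $L^2(\{r\leq R+1\})$ is bounded, so elliptic regularity gives
$\|v\|_{C^2(M_0)}\leq T^C$. We claim that
\begin{equation}\label{e:visible}
\|v\|_{C^1(M_0)}\geq T^{-2}.
\end{equation}
If $\nu\geq T^{-3}$, this follows from~\eqref{e:zero} at $r=R$, because
$|\alpha+\beta|\geq1/2$.

Suppose that $\nu<T^{-3}$. In each cusp, $w=e^{-r/2}\Lambda v$ solves
$$
-w_{rr}-e^{2r}w_{\theta\theta}=\lambda^2w.
$$
Multiply by $2\overline{w_r}$, take real parts, and integrate against
$dr\,d\theta$. This gives
$$
2\iint e^{2r}|w_\theta|^2\leq\int_{r=R}\big(|w_r|^2+|\lambda|^2|w|^2\big)\,d\theta
+2\Imag(\lambda^2)\iint|w|\,|w_r|.
$$
Since $w$ has no zeroth mode, the left side is at least
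$2e^{2R}\iint|w|^2$. Adding the mass on $M_0$, we find
$$
2\leq\|\Lambda v\|^2\leq CT^2\|v\|_{C^1(M_0)}^2+CT^2\nu,
$$
and~\eqref{e:visible} follows.

The interpolation inequality $\|v\|_{C^1}^2\leq C\|v\|_{C^0}\|v\|_{C^2}$
on $M_0$ now yields a point $y_0\in M_0$ with $|v(y_0)|\geq T^{-C}$.
Choose $\ell=\lceil C'\log T\rceil$ with $C'$ large. There is
$y\in Y_\ell$ at distance $\OO(2^{-\ell})$ from $y_0$. By the upper bound
on $\nabla v$, we have $|v-v(y_0)|\leq|v(y_0)|/10$ on the support of
$W_{\ell,y}$. As $W_{\ell,y}\geq0$,
$$
\Big|\int W_{\ell,y}v^2\,d\Vol_g\Big|\geq\frac12|v(y_0)|^2\int W_{\ell,y}\,d\Vol_g
\geq T^{-C}4^{-\ell}2^{-\ell^2}.
$$
It remains to use~\eqref{e:variation}.
\end{proof}

A $1$-separated subset of $Q_T$ can be infinite, so a uniform bound on the
probability that $\det\St(\lambda)$ is small would not be enough. We need
the following relative estimate.

\begin{prop}\label{l:prob}
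There is a constant $C_2$ such that for each $\lambda\in Q_T$,
$$
\mathbb P\big(|\det\St(\lambda)|\leq e^{-C_2\log^2T}\big)
\leq T^C\kappa\;\mathbb P(\lambda\text{ is open}).
$$
\end{prop}
\begin{proof}
Write $F=\St(\lambda)$, a function of $\omega$, and let
$s_1\geq\dots\geq s_m$ be its singular values. Thus $s_1\leq2$, and
$\lambda$ is open exactly when $s_m\leq1/2$. Define
$$
\varepsilon_0=1/4,\qquad
\kappa_q=\kappa\,\varepsilon_{q-1}^m/2,\qquad
\varepsilon_q=\kappa_q^3\qquad(1\leq q\leq m).
$$
Then $\varepsilon_m^m\geq e^{-C_2\log^2T}$ for some $C_2$. Since
$|\det F|\geq s_m^m$, it suffices to estimate
$\mathbb P(s_m\leq\varepsilon_m)$.

Let $\ell$ be as in Proposition~\ref{l:trans} and let $F_q=\bigwedge^qF$
be the $q$th exterior power. For $y\in Y_\ell$ consider the event
$$
\mathcal B_{q,y}=\big\{s_m\leq1/4,\ \ \|F_q\|\leq2^m\varepsilon_q,\ \
\|\partial_{\ell,y}F_q\|\geq\kappa_q\big\}.
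$$
We first show that these events cover $\{s_m\leq\varepsilon_m\}$. Take a
point of this set and let $q\geq1$ be the least index with
$s_q\leq\varepsilon_q$. The first two conditions hold, since
$\|F_q\|=s_1\cdots s_q$. As $F$ is symmetric, Takagi's factorization gives
an orthonormal basis $\alpha_1,\dots,\alpha_m$ with
$F\alpha_i=s_i\overline{\alpha_i}$. Keep this basis fixed as $\omega$
varies. The minor $\det(\alpha_i^{\mathsf T}F\alpha_j)_{i,j\leq q}$ is a
matrix coefficient of $F_q$ between unit vectors, and its derivative at
the given point is
$$
s_1\cdots s_{q-1}\,\alpha_q^{\mathsf T}(\partial_{\ell,y}F)\alpha_q+\OO(s_q).
$$
The pair $(\lambda,\alpha_q)$ is open, and $s_i>\varepsilon_{q-1}$ for
$i<q$. For the point $y$ given by Proposition~\ref{l:trans}, the modulus
of this derivative is at least $2\kappa_q-C\kappa_q^3\geq\kappa_q$. This
is the third condition.

Now fix $q$, $y$, and all coordinates of $\omega$ except
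$\omega_{\ell,y}$. Put $\sigma=T\omega_{\ell,y}/\nu$. By
Proposition~\ref{l:deriv}, the first two $\sigma$-derivatives of $F$ and
$F_q$ are bounded. Divide the range of $\sigma$ into equal intervals of
length between $c_1\kappa_q/2$ and $c_1\kappa_q$, with $c_1$ a small
constant. Suppose that such an interval $I$ contains a point $\sigma_0$ of
$\mathcal B_{q,y}$. Then $s_m\leq1/2$ on all of $I$. Also, by Taylor's
formula,
$$
\|F_q(\sigma)-F_q(\sigma_0)\|\geq\kappa_q|\sigma-\sigma_0|/2,\qquad\sigma\in I.
$$
Hence $\mathcal B_{q,y}\cap I$ lies within $C\varepsilon_q/\kappa_q$ of
$\sigma_0$. It occupies a proportion at most
$C\varepsilon_q/\kappa_q^2\leq C\kappa$ of $I$. Summing over $I$ and
integrating in the other coordinates, we obtain
$$
\mathbb P(\mathcal B_{q,y})\leq C\kappa\,\mathbb P(\lambda\text{ is open}).
$$
There are $m|Y_\ell|\leq T^C$ choices of $(q,y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cluster}]
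It is enough to consider $T=2^n$. Fix a maximal $1$-separated set
$Z_T\subset Q_T$, independent of $\omega$. By Proposition~\ref{l:bessel},
for every $\omega$ at most $CT^6$ points of $Z_T$ are open. Therefore
$$
\sum_{\lambda\in Z_T}\mathbb P(\lambda\text{ is open})\leq CT^6.
$$
By Proposition~\ref{l:prob}, outside an event of probability
$\OO(T^C\kappa)=\OO(T^{-1})$ we have
\begin{equation}\label{e:det}
|\det\St(\lambda)|>e^{-C_2\log^2T}\quad\text{for all }\lambda\in Z_T.
\end{equation}
By the Borel--Cantelli lemma, almost surely~\eqref{e:det} holds for all
large $n$.

On the disc of radius 4 about $\lambda\in Z_T$, the holomorphic function
$\det\St$ is bounded by $2^m$, by Proposition~\ref{l:ms} applied with
$e^4\nu_0$ in place of $\nu_0$. Jensen's formula and~\eqref{e:det} show
that it has $\OO(\log^2T)$ zeros in the concentric disc of radius 3. Every
unit disc meeting $Q_T$ lies in one of these discs of radius 3.
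\end{proof}

\section{Negatively curved surfaces}\label{s:negative}

Assume now that $M$ has negative curvature. Since the curvature is $-1$
outside a compact set, it is pinched and has bounded derivatives. We use
three standard facts about the geodesic flow; see \cite[Chapter~7]{pps}
and Brin's appendix to~\cite{ba}. Lengths on strong unstable leaves are
measured along the corresponding horocycles.
\begin{enumerate}
\item The geodesic curvature $\mathcal K$ of the unstable horocycles is a
uniformly H\"older function on $S^*M$ lying between two positive
constants. The map $\varphi^t$ multiplies unstable arclength by
$\exp\int_0^t\mathcal K\circ\varphi^s\,ds$.
\item The foliations are absolutely continuous with uniform local bounds.
Namely, on unstable arcs of length at most 2, the conditional measures of
$\mu_0$ are comparable to arclength. In the universal cover, on the union
of the weak stable unit discs centered on such an arc, the Liouville
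measure is comparable to the product of arclength and the area of the
discs.
\item The measure $\mu_0$ is ergodic.
\end{enumerate}

Call an immersed unstable arc \textsl{standard} if its length is in
$[1,2]$, and let $\mathbb E_\gamma$ denote the average over such an arc
$\gamma$. We record three consequences.

First, for $t\geq0$ the curve $\varphi^t\gamma$ can be cut into standard
arcs $\gamma_i$. By~(1), $\varphi^t$ sends normalized arclength on
$\varphi^{-t}\gamma_i$ to a measure comparable to normalized arclength on
$\gamma_i$. Also, for Lipschitz $b$, the integral
$\int_0^tb\circ\varphi^s\,ds$ oscillates by at most $C_b$ on
$\varphi^{-t}\gamma_i$. The constants do not depend on $\gamma$ or $t$. We
refer to this as \textsl{bounded distortion}.

Second, if $\gamma(v)$ is the unit arc centered at $v$, then~(2) gives
\begin{equation}\label{e:disint}
\int f\,d\mu_0\leq C\int\mathbb E_{\gamma(v)}f\,d\mu_0(v),\qquad f\geq0.
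\end{equation}

Third, for $a\in C_0^\infty(S^*M)$ and compact $K\subset S^*M$,
\begin{equation}\label{e:hopf}
\sup_{\gamma\subset K}\mathbb E_\gamma|\langle a\rangle_t-\bar a|\to0
\quad\text{as }t\to\infty.
\end{equation}
Indeed, $\langle a\rangle_t$ oscillates by $\OO(1/t)$ on weak stable unit
discs. By~(2), the average in~\eqref{e:hopf} is at most
$C_K\|\langle a\rangle_t-\bar a\|_{L^1(\mu_0)}+C/t$, which tends to zero
by~(3).

On compact manifolds the following large deviation bound is classical. We
give a proof which handles the cusps by means of a height function, in the
manner of Eskin--Margulis~\cite{e-m}.

\begin{prop}\label{l:ld}
For all real $a\in C_0^\infty(S^*M)$ and $\varepsilon>0$, there is
$\delta>0$ such that $\mathcal D_{a,\varepsilon}(t)=\OO(e^{-\delta t})$.
\end{prop}
\begin{proof}
Let $w=\exp(\max(r-R,0)/8)$. This function changes by a bounded factor on
each standard arc, and $\int w\,d\mu_0<\infty$. We first prove that
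\begin{equation}\label{e:height}
\mathbb E_\gamma(w^2\circ\varphi^t)\leq C\big(1+e^{-ct}\,\mathbb E_\gamma w^2\big),
\qquad t\geq0.
\end{equation}
Fix $\tau>0$ and suppose that $r>R+\tau$ on $\gamma$. Up to time $\tau$
the trajectories from $\gamma$ remain in a cusp. If $\vartheta$ is the
initial angle with $\partial_r$, the explicit form of hyperbolic geodesics
gives
$$
e^{r\circ\varphi^\tau}=\frac{e^r}{e^\tau\sin^2(\vartheta/2)+e^{-\tau}\cos^2(\vartheta/2)}.
$$
The derivative of $\vartheta$ with respect to arclength on $\gamma$ is
$\pm(\mathcal K+\cos\vartheta)$. It is bounded, and its modulus is at
least $1/2$ when $|\vartheta|\leq\pi/3$. So
$\mathbb E_\gamma|\sin(\vartheta/2)|^{-1/2}\leq C$, and hence
$\mathbb E_\gamma(w^2\circ\varphi^\tau)\leq Ce^{-\tau/4}\mathbb E_\gamma w^2$.
On all other standard arcs, $w^2\circ\varphi^\tau\leq C_\tau$. Bounded
distortion now gives, for every $\gamma$ and $n\geq0$,
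$$
\mathbb E_\gamma(w^2\circ\varphi^{(n+1)\tau})
\leq Ce^{-\tau/4}\,\mathbb E_\gamma(w^2\circ\varphi^{n\tau})+C_\tau,
$$
with $C$ independent of $\tau$. Choose $\tau$ with $Ce^{-\tau/4}\leq1/2$
and iterate to obtain~\eqref{e:height}.

Let $b=\pm(a-\bar a)$. After rescaling we may assume $|b|\leq1$. We claim
that there is a constant $C_3$ such that, for each $L>0$ and all $\tau$
large enough depending on $L$,
\begin{equation}\label{e:onestep}
\mathbb E_\gamma\big(e^{L\langle b\rangle_\tau}\,w\circ\varphi^\tau\big)
\leq C_3\,\mathbb E_\gamma w\quad\text{for all standard }\gamma.
\end{equation}
By the Cauchy--Schwarz inequality and~\eqref{e:height}, the left side is
at most
$$
C\big(\mathbb E_\gamma e^{2L\langle b\rangle_\tau}\big)^{1/2}
\big(1+e^{-c\tau/2}\,\mathbb E_\gamma w\big).
$$
If $\mathbb E_\gamma w\geq e^L$, bound the square root by $e^L$ and take
$\tau\geq2L/c$. Otherwise $\gamma$ lies in a compact set depending only on
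$L$, and by~\eqref{e:hopf} the square root is at most 2 for large $\tau$.
This proves~\eqref{e:onestep}.

Take also $\tau\geq L$, and put
$$
X_n=\mathbb E_\gamma\big(e^{nL\langle b\rangle_{n\tau}}\,w\circ\varphi^{n\tau}\big).
$$
Cut $\varphi^{n\tau}\gamma$ into standard arcs and
apply~\eqref{e:onestep} to each of them. Since $L/\tau\leq1$, bounded
distortion gives $X_{n+1}\leq C_4X_n$ with $C_4$ independent of $L$ and
$\tau$. Choose $L$ with $C_4\leq e^{L\varepsilon/4}$. As $w\geq1$,
Chebyshev's inequality and~\eqref{e:disint} yield
$$
\mu_0\{\langle b\rangle_{n\tau}\geq\varepsilon/2\}
\leq Ce^{-nL\varepsilon/4}\int w\,d\mu_0.
$$
For $n\tau\leq t<(n+1)\tau$ we have
$|\langle b\rangle_t-\langle b\rangle_{n\tau}|\leq2/n$, and the proposition
follows.
\end{proof}

Proposition~\ref{l:ld} gives the last assertion of Theorem~\ref{t:cover},
whose proof is now complete.

\begin{proof}[Proof of Theorem~\ref{t:conj}]
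Take $\omega$ for which Theorem~\ref{t:cluster} holds for all integers
$\nu_0$. Combining it with Theorem~\ref{t:cover}, we see that the number
of $(a,\varepsilon)$-exceptional resonances with
$T\leq\Real\lambda\leq2T$ and $\Imag\lambda\leq\nu_0$, counted with
multiplicity, is at most
$$
CT^2(\log T)^4\big(\mathcal D_{a,c\varepsilon}(c\log T)+T^{-c}\big).
$$
In negative curvature this is $\OO(T^{2-\delta})$ by
Proposition~\ref{l:ld}, and a dyadic summation proves part~1. If we only
know that $\mathcal D_{a,c\varepsilon}(t)=o(t^{-4})$, the bound is
$o(T^2)$.

In both cases, by~\eqref{e:weyl}, the exceptional resonances have density
zero for each $(a,\varepsilon)$. Let $a$ run over a countable family which
is dense for uniform convergence with supports in a fixed compact set, and
let $\varepsilon=1/n$. The usual diagonal argument gives a density one
subsequence along which $\mu_u(a)\to\bar a$ for every $a$ in the family
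and every choice of states. Normalized states are bounded in $L^2$ on
compact sets, by~\eqref{e:zero} and Proposition~\ref{l:ms}.
So~\eqref{e:norms} and~\eqref{e:ell} extend the convergence to all
compactly supported operators in $\Psi^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
By Theorem~\ref{t:main}, to obtain~\eqref{e:que} it suffices to show that
$(\nu/\pi)\mu_{j\nu}\to\mu_0$ as $\nu\to0$. This is proved in~\cite{bo1},
and it also follows from~\eqref{e:hopf}. Indeed, put
$$
m_a(s)=\frac1{2\pi}\int_{\mathbb S^1}a\big(\varphi^s(R,\theta,-1,0)\big)\,d\theta.
$$
The curve $\theta\mapsto(R,\theta,-1,0)$ is a closed unstable leaf, so the
Ces\`aro means of $m_a$ tend to $\bar a$ by~\eqref{e:hopf}. The function
$m_a$ is bounded and vanishes for large negative $s$. Hence
$$
\frac\nu\pi\int a\,d\mu_{j\nu}=2\nu e^{2\nu R}\int_{\mathbb R}e^{-2\nu s}m_a(s)\,ds\to\bar a.
$$

Next we show that along any sequence with $h,\nu\to0$, the validity
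of~\eqref{e:que} for all $A,j,k$ implies $S(\lambda)\to0$. Let
$\chi_0\in C_0^\infty(M;[0,1])$ and $|\alpha|=1$. The difference
$u_{\lambda,\alpha}-\Lambda u_{\lambda,\alpha}$ is bounded on the support
of $\chi_0$. By~\eqref{e:que} and~\eqref{e:mass}, uniformly in $\alpha$,
$$
\int\chi_0\,d\mu_0+o(1)=\frac\nu\pi\int\chi_0|u_{\lambda,\alpha}|^2\,d\Vol
\leq1-|\St(\lambda)\alpha|^2+o(1).
$$
Letting $\chi_0$ increase to 1 gives $S(\lambda)\to0$.

It remains to show that $S(\lambda)\not\to0$ on
$\Gamma(2)\backslash\mathbb H$ when $\nu\log(1/h)$ is bounded. The
calculation is that of~\cite{p-r-r}. Put $s=1/2-i\lambda$ and pull back
the Eisenstein series of the modular surface. At each of the three cusps
its constant term is $y^s+\phi(s)y^{1-s}$, where $e^r=\pi y$ and
$$
\phi(s)=\frac{\xi(2-2s)}{\xi(2s)},\qquad\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s).
$$
Thus $(1,1,1)$ is an eigenvector of $S(\lambda)$ with eigenvalue
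$\pi^{2s-1}\phi(s)$. By Stirling's formula,
$$
|\phi(s)|=(1+o(1))\,h^{2\nu}
\left|\frac{\zeta(1-2\nu+2i/h)}{\zeta(1+2\nu+2i/h)}\right|.
$$
For $\sigma\geq1-c\log\log x/\log x$ and large $x$, the function $\zeta$
does not vanish at $\sigma+ix$, and
$(\zeta'/\zeta)(\sigma+ix)=\OO(\log x/\log\log x)$; see
\cite[Section~5.17]{tit}. Since $\nu\log(1/h)$ is bounded, the modulus of
the ratio of zeta values tends to 1. Therefore
$\|S(\lambda)\|\geq(1+o(1))h^{2\nu}$, which is bounded away from zero.
\end{proof}

\end{document}
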